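\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\mass}{\mu}
\title{Shorter uncompletable words and zero matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
A finite incomplete uniquely decipherable code whose words have length at
most $k$ has an uncompletable word of length at most $(5k^2-k-2)/2$. For all
sufficiently large $k$, it has one of length at most $17k^2/8$. The previous
bound was $4k^2-3k$, and the value proposed by Restivo is $2k^2$.
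A degree count in two variables first shortens the word that removes one
parsing. The cost of aligning successive copies of this word is then reduced
by a coupling of random subsets and by a count of codeword boundaries.
For mortal families of nonnegative integer $n\times n$ matrices with joint
spectral radius at most one, we lower the bound $4n^2-3n$ to $2n(n+1)/3$
and weaken the cycle-hub hypothesis under which it was proved.
\end{abstract}

\section{Introduction}
A word is \emph{uncompletable} for a set $C$ of words if no product of words
of $C$ contains it as a factor. Take $C=\{aa,ab,ba\}$. The word $bb$ is a
factor of $ab\cdot ba$, but $bbb$ is uncompletable, since both ways of cutting
it into pairs produce the pair $bb$. A set with an uncompletable word is
\emph{incomplete}, and $U(C)$ then denotes the least length of such a word.

Throughout, $\Sigma$ is a finite alphabet and $\eps$ is the empty word.
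A \emph{code} is a set $C$ of nonempty words over $\Sigma$ such that each
word of $C^*$ has only one factorization over $C$. Chandelkar and
Chadha~\cite[Theorem 1.1]{cc} proved that $U(C)\le4k^2-3k$ for every finite
nonempty incomplete code with words of length at most $k$. We nearly halve
the leading constant.

\begin{theorem}\label{thm:main}
Let $C$ be a finite nonempty incomplete code whose words have length at
most $k$. Then
\begin{equation}\label{eq:explicit}
U(C)\le\frac{5k^2-k-2}{2}.
\end{equation}
Moreover, there is an absolute constant $k_0$ such that, if $k\ge k_0$, then
\begin{equation}\label{eq:asymptotic}
U(C)\le\frac{17}{8}k^2.
\end{equation}
\end{theorem}

The proof of~\eqref{eq:explicit} also applies to matrices. Regard a family
$\{M_b:b\in\Sigma\}$ of nonnegative integer matrices as a graph with
$M_b(i,j)$ edges labelled $b$ from $i$ to $j$. Cycles are always directed
and simple. A \emph{cycle hub} of a strongly connected component is a vertex
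lying on all its cycles. When every component has a hub and the joint
spectral radius is at most one, a family with a zero product has one of
length at most $4n^2-3n$, where $n$ is the
dimension~\cite[Theorem 1.2]{cc}. It is enough to restrict the cycles of
one letter.

\begin{theorem}\label{thm:mortality}
Consider a nonempty finite family of nonnegative integer $n\times n$
matrices with joint spectral radius at most one. Suppose that for each
strongly connected component there is a letter whose edges in that component
contain at most one cycle. If the family has a zero product, it has one of
length at most $2n(n+1)/3$. The condition on cycles holds in particular
when every component has a cycle hub.
\end{theorem}

We work within the construction of~\cite{cc}. A codeword $a^r$ compresses the
action of each word to an $r\times r$ matrix. A word is deficient if this
matrix has fewer than $r$ nonzero entries, and at most $r$ suitably aligned
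copies of a deficient word give an uncompletable word. In~\cite{cc}, each
copy is allowed $2k-1$ letters, followed by $k-1$ letters of padding and
$r-1$ letters of alignment.

We show that there is a deficient word of length at most $2k-r$, and that
alignment can be charged at about $r/2$ letters per copy. This
gives~\eqref{eq:explicit}. For~\eqref{eq:asymptotic}, we look at the shape of
the deficient matrix. If it is a permutation matrix with one entry removed,
a random choice of alignments costs only $O(k^{3/2})$ letters in total.
Otherwise the first copies remove several parsings each. In the closest
case we also use the fact that, for $r$ near $k$, parsings can move only
slowly around the cycle of $a^r$.

\paragraph{Related work.}
Restivo~\cite{restivo} conjectured the bound $2k^2$ for all finite incomplete
sets. In that generality it is false~\cite{fps,gp}, and Mika and
Szyku\l{}a~\cite{ms} showed that exponential length can be necessary.
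For codes, N\'eraud and Selmi~\cite{ns} gave a quadratic bound with a constant
depending on the deciphering delay. Kiefer and Mascle~\cite{km} gave a bound
polynomial in the total length of the code, as well as an $O(n^5)$ bound for
matrices with no condition on cycles. To our knowledge, $4k^2-3k$ is the best
previous bound in $k$ alone. The best lower bound we know for codes is
$k^2+k-1$; see~\cite{pribavkina} and~\cite[Proposition 5.1]{cc}.

The compression, the mass bound and the descent by cyclic averaging are
taken from~\cite{cc}; for averaging in synchronizing automata,
see~\cite{steinberg}. Ordering words by their number of letters other than
$a$ is a device of Dubuc~\cite{dubuc}, developed by Zhu~\cite{zhu} for
one-cluster automata. Chadha~\cite{chadha} uses degree bounds in a
first-return decomposition to find short reset words for prefix codes.
Our random alignment is a finite version of the extra head schemes of
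Liggett~\cite{liggett} and Holroyd and Peres~\cite{hp}.

Sections~\ref{sec:explicit} and~\ref{sec:asymptotic} prove the two parts of
Theorem~\ref{thm:main}. Section~\ref{sec:mortality} treats matrices, and
Section~\ref{sec:gap} describes what remains of Restivo's bound for codes.

\section{The explicit bound for codes}\label{sec:explicit}
We first set up the compression in a form that covers both theorems.
We then find a short deficient word and count the cost of repeating it.

\subsection{Paths and compression}
An \emph{unambiguous automaton} is a finite labelled graph with at most one
path having given endpoints and a given label. Its path matrices $B_w$
therefore have entries in $\{0,1\}$. A word $w$ \emph{kills} the automaton
if $B_w=0$.

The \emph{flower automaton} of a finite code $C$ consists of one cycle, or
petal, labelled by each codeword. The petals start at a common vertex $o$ and
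are otherwise disjoint. This automaton is unambiguous, and its killing words
are exactly the uncompletable words~\cite[Lemma 2.1]{cc}. Every path of
length $k-1$ visits $o$, possibly at an endpoint.

Fix $a\in\Sigma$. A path of length $2k-1$ contains a whole petal, so $a^{2k-1}$
is uncompletable unless some $a^r$ belongs to $C$. In the latter case $r$ is
unique, by unique decipherability, and the edges labelled $a$ contain exactly
one cycle.

More generally, consider any unambiguous automaton whose $a$-edges contain
exactly one cycle $O$, of length $r$. Identify its vertices with
$\Z_r=\Z/r\Z$, so that its edges are $i\to i+1$, and let $P$ be the matrix of
this permutation. An $a$-path with both endpoints on $O$ runs along $O$, since
otherwise there would be a second cycle. Fix $p\ge0$ such that every $a$-path
of length $p$ meets $O$. In a flower we take $o=0$ and $p=k-1$. In an
automaton with $n$ vertices we can take $p=n-r$.

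For $i,j\in\Z_r$, put $T_w(i,j)=1$ if some path from $i$ to $j$ has label
$a^\alpha wa^\beta$ with $\alpha$ and $\beta$ divisible by $r$, and
$T_w(i,j)=0$ otherwise. Such a path follows $O$ except during $w$ and the $p$
letters on either side of it. We can thus add or remove turns around $O$ at
both ends. Consequently, if $\omega\ge p$ is a fixed multiple of $r$, then
\begin{equation}\label{eq:submatrix}
T_w\text{ is the submatrix of }B_{a^\omega wa^\omega}\text{ indexed by }O.
\end{equation}
The \emph{mass} $\mass(M)$ of a matrix is the sum of its entries.
The next lemma adapts~\cite[Section 2]{cc}.

\begin{lemma}[Compression]\label{lem:compression}
For all words $u,v,w$:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item $T_\eps=I$, $T_{aw}=PT_w$ and $T_{wa}=T_wP$;
\item $T_{ua^tv}\le T_uP^tT_v$ entrywise for $t\ge p$, with equality for $t\ge2p$;
\item if $T_w=0$, then $a^pwa^p$ kills the automaton;
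\item $\mass(T_w)\le r$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take $\alpha$ and $\beta$ large in the definition, and add or remove
one edge of $O$ at an end of the path.

If $t\ge p$, a path witnessing $T_{ua^tv}(i,j)=1$ visits some $g\in O$ after
$s$ of the $t$ middle letters. Then
$T_{ua^s}(i,g)=T_{a^{t-s}v}(g,j)=1$, and (i) gives the inequality in (ii).
Conversely, let $t\ge2p$ and $T_u(i,g)=T_v(g+t,j)=1$. There is a path from $i$
to $g+p$ labelled $a^\omega ua^p$, and one from $g+t-p$ to $j$ labelled
$a^pva^\omega$. Join them by $t-2p$ edges of $O$. Different choices of $g$ give
different paths, so~\eqref{eq:submatrix} yields the reverse inequality.

A path labelled $a^pwa^p$ meets $O$ within both outer factors. It therefore
gives a nonzero entry of some $T_{a^\alpha wa^\beta}=P^\alpha T_wP^\beta$.
This proves (iii).

Finally, let $M$ have maximum mass among the matrices $T_w$. By (ii), each
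$MP^tM$ with $2p\le t<2p+r$ is again such a matrix. These $r$ powers of $P$
sum to the all-ones matrix, so the $r$ products have total mass $\mass(M)^2$.
Hence $\mass(M)^2\le r\mass(M)$, which proves (iv).
\end{proof}

\subsection{A shorter deficient word}
Call $w$ \emph{deficient} if $\mass(T_w)<r$. Every killing word is deficient,
and no power of $a$ is. Give the letter $a$ weight $x$ and every other letter
weight $y$, where $x$ and $y$ are commuting variables. Let $\pi(w)$ be the
product of the weights of the letters of $w$, and put
\[
F(x,y)=\sum_{w\in\Sigma^*}\mass(T_w)\,\pi(w).
\]
Degrees of polynomials in $x,y$ are total degrees.

\begin{lemma}[Degree count]\label{lem:degree}
Suppose $F=G/\Delta$ for polynomials with
\[
\deg G\le D-1,\qquad\deg\Delta\le D,\qquad\Delta(x,0)=1-x^r.
\]
If there is a deficient word, there is one of length at most $D-r+1$.
\end{lemma}
\begin{proof}
Put $A=x+(|\Sigma|-1)y$. By Lemma~\ref{lem:compression}(iv), the series
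\[
H=\frac r{1-A}-F=\sum_w\bigl(r-\mass(T_w)\bigr)\pi(w)
\]
has nonnegative coefficients. Let $e\ge1$ be the least number of letters
other than $a$ in a deficient word. Let $\mathcal V$ be the set of words that
have exactly $e$ such letters and neither begin nor end with $a$. Define
\[
V(x)=\sum_{v\in\mathcal V}\bigl(r-\mass(T_v)\bigr)x^{|v|-e}.
\]
Adding letters $a$ at the ends of a word does not change its mass. Thus
$V\ne0$, and the lowest term of $H$ as a series in $y$ is
$y^eV(x)/(1-x)^2$.

The product $(1-A)\Delta H=r\Delta-(1-A)G$ is a polynomial of degree at most
$D$. Its coefficient of $y^e$ is therefore a polynomial of degree at most
$D-e$. That coefficient equals
\[
(1-x)(1-x^r)\frac{V(x)}{(1-x)^2}=(1+x+\cdots+x^{r-1})V(x).
\]
No cancellation occurs on the right. Hence every deficient $v\in\mathcal V$
satisfies $(r-1)+(|v|-e)\le D-e$.
\end{proof}

\begin{proposition}\label{prop:deficient}
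Suppose the automaton has a killing word. If it has $n$ vertices, some
deficient word has length at most $n-r+1$. If it is the flower of a code with
words of length at most $k$, some deficient word has length at most $2k-r$.
\end{proposition}
\begin{proof}
By~\eqref{eq:submatrix}, there are a row $\xi$ and a column $\eta$ such that
$\mass(T_w)=\xi B_w\eta$ for all $w$. Thus $F=\xi(I-M)^{-1}\eta$, where
$M=\sum_b\pi(b)B_b$. Put $\Delta=\det(I-M)$. Since $O$ is the only $a$-cycle,
$\Delta(x,0)=1-x^r$. By Cramer's rule, Lemma~\ref{lem:degree} applies with $D=n$.

In a flower, view $F$ as a sum over paths, weighted at their endpoints by
$\xi$ and $\eta$. Cut each path that meets $o$ at its first and last visits.
This gives
\[
F=F_0+\frac{XY}{\Delta},\qquad\text{where now}\quad
\Delta=1-\sum_{c\in C}\pi(c).
\]
Here $F_0$ counts the paths avoiding $o$ and has degree at most $k-2$; it is
zero if $k=1$. The polynomials $X$ and $Y$ count the initial and final pieces
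and have degree at most $k-1$. Again $\Delta(x,0)=1-x^r$, and
$G=F_0\Delta+XY$ has degree at most $2k-2$. Apply Lemma~\ref{lem:degree} with
$D=2k-1$.
\end{proof}

The length $2k-r$ is attained by $\{a,b\}^k\setminus\{b^k\}$. There $r=k$, and
the deficient words are those containing $b^k$.

\subsection{Descent on subsets}\label{sec:descent}
Fix a deficient word $v$ of length $\ell$ and an integer $N\ge\ell+p$. Put
\[
T=T_vP^{N-\ell}.
\]
For $S\subseteq\Z_r$, let $ST$ be the set of $j$ such that $T(i,j)=1$ for
some $i\in S$. A \emph{move} with \emph{wait} $t\ge0$ replaces $S$ by any subset
of $\Z_r$ containing $(S+t)T$. Its \emph{cost} is $N+t$. A \emph{descent} is a
sequence of moves leading from $\Z_r$ to the empty set.

\begin{lemma}\label{lem:word}
A descent of total cost $\Gamma$ gives a killing word of length $\Gamma+p$.
\end{lemma}
\begin{proof}
If the waits are $t_1,\ldots,t_q$, then $P^{t_1}T\cdots P^{t_q}T=0$.
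Since $N-\ell\ge p$, we can write
\[
a^p\,(a^{t_1}va^{N-\ell})\cdots(a^{t_q}va^{N-\ell})=a^pwa^p.
\]
Parts (i) and (ii) of Lemma~\ref{lem:compression} give $T_wP^p=0$,
and part (iii) applies.
\end{proof}

We bound costs by assigning \emph{prices} $c_1\ge\cdots\ge c_r\ge0$ to the
possible sizes of $S$. Suppose that, from every set of size $m\ge1$, some move
lowers the size by $j\ge1$ and costs at most $jc_m$. Since
$jc_m\le c_m+\cdots+c_{m-j+1}$, there is then a descent of cost at most
$\sum_mc_m$.

Put $\varphi(i)=1-\sum_jT(i,j)$ and $\varphi(S)=\sum_{i\in S}\varphi(i)$.
Then
\begin{equation}\label{eq:phi}
|ST|\le|S|-\varphi(S),\qquad
\sum_{t=0}^{r-1}\varphi(S+t)=|S|\bigl(r-\mass(T)\bigr)\ge|S|.
\end{equation}

\begin{lemma}\label{lem:greedy}
From a set of size $m\ge1$, either a move with wait at most $r-1$ lowers the
size by at least two, or a move with wait at most $r-m$ lowers it by at least one.
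\end{lemma}
\begin{proof}
If some $\varphi(S+t)$ is at least two, the first alternative holds. Otherwise
the sum in~\eqref{eq:phi} has at least $m$ terms equal to one, and one of these
has $t\le r-m$.
\end{proof}

We may therefore always use the prices
\begin{equation}\label{eq:prices}
c_m=\max\Bigl\{N+r-m,\ \frac{N+r-1}2\Bigr\}.
\end{equation}

\begin{proof}[Proof of~\eqref{eq:explicit}]
If $C$ contains no power of $a$, then $U(C)\le2k-1\le(5k^2-k-2)/2$.
Otherwise Proposition~\ref{prop:deficient} allows $N=3k-r-1$. As $N\ge r$, the
prices~\eqref{eq:prices} are $N+r-m$. Lemma~\ref{lem:word} gives
\begin{equation}\label{eq:in-r}
U(C)\le k-1+rN+\frac{r(r-1)}2=3kr-\frac{r(r+3)}2+k-1.
\end{equation}
The right side increases with $r$ for $r\le k$, and equals $(5k^2-k-2)/2$
at $r=k$.
\end{proof}

\section{The bound for large word length}\label{sec:asymptotic}
If $C$ contains no power of $a$, or if $r\le3k/4$, the preceding proof gives
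$U(C)<2k^2$. We therefore assume that $a^r\in C$ with $3k/4<r\le k$. Choose
a deficient word $v$ of length $\ell\le2k-r$, and define $T$ as in
Subsection~\ref{sec:descent} with
\[
N=3k-r\ge2r.
\]
All implied constants in this section are absolute.

Extending paths along $O$ to $o$, and using Lemma~\ref{lem:compression}(i),
we have
\begin{equation}\label{eq:parsing}
T_v(i,j)=1\quad\Longleftrightarrow\quad
a^\alpha va^\beta\in C^*\text{ for some }
\alpha\equiv i,\ \beta\equiv-j\pmod r.
\end{equation}
Reversing $v$ and all codewords thus exchanges the numbers of zero rows and
zero columns, and it preserves $U(C)$. So we may assume that $T$ has $z$ zero
columns and at most $z$ zero rows. Since $\mass(T)<r$, we have $z\ge1$.

\subsection{One zero column}
When $z=1$, we keep the current set uniformly distributed, subject to missing
the zero column. The following lemma does this with short waits.

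\begin{lemma}[Random alignment]\label{lem:coupling}
Let $g,g'\in\Z_r$ and $1\le m<r$. Let $S$ be uniform among the $m$-subsets of
$\Z_r$ that avoid $g'$. There is a random integer $t\ge0$, whose distribution
depends on $S$, such that $S+t$ is uniform among the $m$-subsets containing
$g$, and
\[
\E t=O\Bigl(\frac{r^{3/2}}{\sqrt{m(r-m)}}\Bigr).
\]
\end{lemma}
\begin{proof}
Let $X$ be uniform among all $m$-subsets. Given $X$, let $\nu_0$ and $\nu_1$
be the uniform distributions on
\[
\{i\in\Z_r:g'\notin X+i\}\qquad\text{and}\qquad\{i\in\Z_r:g\in X+i\}.
\]
These sets always have $r-m$ and $m$ elements. Hence, if $I_0$ and $I_1$ have
conditional distributions $\nu_0$ and $\nu_1$, then $X+I_0$ is distributed as
$S$, and $X+I_1$ is uniform among the $m$-subsets containing $g$.

Let $\theta(X)$ be the maximum of $|\nu_0(J)-\nu_1(J)|$ over cyclic intervals $J$.
Cut the cycle just after a minimum of the partial sums of $\nu_0-\nu_1$, and
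identify it with $r$ consecutive integers. The distribution function of
$\nu_0$ then exceeds that of $\nu_1$ by an amount in $[0,\theta(X)]$ at every point.
Generating $I_0$ and $I_1$ from a common uniform quantile gives
\[
I_1\ge I_0,\qquad\E(I_1-I_0\mid X)\le r\theta(X).
\]
We give $(S,t)$ the joint distribution of $(X+I_0,I_1-I_0)$.

To estimate $\theta$, put $Y_j=|X\cap\{1,\ldots,j\}|-jm/r$ and
$Y^*=\max_{0\le j\le r}|Y_j|$. The number of points of $X$ in any cyclic
interval differs from its mean by at most $2Y^*$. Comparing both $\nu_0$ and
$\nu_1$ with the uniform distribution on $\Z_r$ gives
\[
\theta(X)\le2Y^*\Bigl(\frac1{r-m}+\frac1m\Bigr)=\frac{2rY^*}{m(r-m)}.
\]
For $j<r$, the quantity $m/r-Y_j/(r-j)$ is the proportion of
$\{j+1,\ldots,r\}$ lying in $X$. Thus $Y_j/(r-j)$ is a martingale. The
hypergeometric variance formula gives $\E Y_j^2\le m(r-m)/r$. Doob's $L^2$
inequality for $j\le r/2$, and the same argument from the other end, yield
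$\E Y^*=O(\sqrt{m(r-m)/r})$. The stated bound follows.
\end{proof}

\begin{proposition}\label{prop:one}
If $z=1$, then $U(C)\le r(3k-r)+O(k^{3/2})\le2k^2+O(k^{3/2})$.
\end{proposition}
\begin{proof}
The matrix $T$ has $r-1$ nonzero columns, at least $r-1$ nonzero rows, and mass
at most $r-1$. It is therefore the matrix of a bijection from
$\Z_r\setminus\{g\}$ to $\Z_r\setminus\{g'\}$, for some $g,g'$.

A first move with wait zero leads to $\Z_r\setminus\{g'\}$. Suppose that $S$ is
uniform among the $m$-subsets avoiding $g'$, and choose $t$ by
Lemma~\ref{lem:coupling}. Then $(S+t)T$ is uniform among the $(m-1)$-subsets
avoiding $g'$, so the choice can be repeated. After $r$ moves the set is empty.
Since $\sum_{m=1}^{r-1}(m(r-m))^{-1/2}=O(1)$, the expected cost is
$rN+O(r^{3/2})$. Some descent costs no more than this expectation, and
Lemma~\ref{lem:word} applies.
\end{proof}

\subsection{Several zero columns}
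Additional zero columns make large sets shrink faster.

\begin{lemma}\label{lem:large}
If $|S|=m$, then
\[
\sum_{t=0}^{r-1}\bigl(m-|(S+t)T|\bigr)\ge m+(z-1)(2m-r).
\]
\end{lemma}
\begin{proof}
Let $h$ columns have sum at least two, so that $r-z-h$ have sum one. Then
$r-z+h\le\mass(T)\le r-1$, whence $h\le z-1$. A column of sum one belongs to
$(S+t)T$ for exactly $m$ values of $t$. The sum in the statement is thus at least
\[
rm-(r-z-h)m-hr=zm-h(r-m)\ge zm-(z-1)(r-m).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:three}
If $z\ge3$, then
$U(C)\le\frac{23}{10}kr-\frac9{50}r^2+O(k)\le\frac{53}{25}k^2+O(k)$.
\end{proposition}
\begin{proof}
For $m\ge r/2$, the sum in Lemma~\ref{lem:large} is at least $5m-2r$. Some move
of cost at most $N+r=3k$ therefore removes three elements if $m>4r/5$, and two
if $m>3r/5$. Together with Lemma~\ref{lem:greedy}, this justifies the prices
\[
c_m=\begin{cases}
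k&m>4r/5,\\
3k/2&3r/5<m\le4r/5,\\
3k-m&m\le3r/5.
\end{cases}
\]
Their sum is $\bigl(\frac15+\frac3{10}+\frac95\bigr)kr-\frac9{50}r^2+O(k)$.
The main term increases with $r$ for $r\le k$.
\end{proof}

\subsection{Counting codeword boundaries}
Now let $z=2$. Call a nonzero entry of $T$ \emph{isolated} if it is the only
one in its row and in its column. There are at least $r-2$ nonzero rows,
exactly $r-2$ nonzero columns, and at most $r-1$ nonzero entries. So at most
one row and one column have sum above one, and any such sum is two. Hence the
number $q$ of isolated entries satisfies $r-6\le q<r$.

We regard an isolated entry $(i,j)$ as a journey forward around the cycle
from $i$ to $j$. When $r$ is close to $k$, few journeys pass any given point.

\begin{lemma}[Crossings]\label{lem:crossing}
Each isolated entry $(i,j)$ can be assigned an integer $\delta_i\ge0$, with
$i+\delta_i\equiv j\pmod r$, so that the following holds. For every
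$g\in\Z_r$, the number $\kappa(g)$ of pairs $(i,s)$ with $0\le s<\delta_i$ and
$i+s\equiv g\pmod r$ is at most $3(k-r)+O(1)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:parsing}, an isolated entry $(i,j)$ has a factorization of
$a^\alpha va^\beta$ over $C$, where $i\equiv\alpha$ and
$j\equiv N-\ell-\beta$. Delete the codewords lying wholly before or after $v$.
They all equal $a^r$, so the congruences persist, and now $\alpha,\beta<k$.
If $n$ codewords remain, their $n-1$ internal boundaries lie strictly inside
$v$. Put
\[
\delta_i=N+(n-2)r-(\alpha+\ell+\beta).
\]
This is congruent to $j-i$. If $n\le3$, then $\alpha+\ell+\beta\le nk$ gives
$\delta_i\ge(3-n)(k-r)\ge0$. If $n\ge4$, then $\alpha+\ell+\beta\le4k-r$ gives
$\delta_i\ge2r-k\ge0$.

The factorizations of two distinct isolated entries have no common boundary
inside $v$. Otherwise the beginning of the first could be joined to the end of
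the second, producing another nonzero entry in the row of the first. Summing
over isolated entries, we obtain $\sum(n-1)\le\ell-1$. Also, the $q$ exponents
$\alpha$ are distinct nonnegative integers, as are the $q$ exponents $\beta$.
Therefore
\begin{align*}
\sum_g\kappa(g)=\sum_i\delta_i
&\le q(N-r-\ell)+r(\ell-1)-q(q-1)\\
&=r(N-2r)+O(r)=3r(k-r)+O(r).
\end{align*}

Finally, $\kappa(g)-\kappa(g-1)$ is the number of isolated entries in row $g$
minus the number in column $g$. Both numbers are at most one, and each is zero
for at most six values of $g$. Any two values of $\kappa$ thus differ by at most
six, so each is within six of the average.
\end{proof}

\begin{proposition}\label{prop:two}
If $z=2$, then
\[
U(C)\le\frac52kr-\frac{17}{36}r^2
+\min\Bigl\{\frac{r^2}6,\ 6(\ln2)\,r(k-r)\Bigr\}+O(k).
\]
\end{proposition}
\begin{proof}
Suppose first that $|S|=m>2r/3$. If some move removes three elements, we can
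make it at cost at most $N+r\le3N/2$. Otherwise every term in
Lemma~\ref{lem:large} is at most two, while their sum is at least $2r-3(r-m)$.
At most $3(r-m)<r$ terms are then below two, so a move with wait at most
$3(r-m)$ removes two elements. For smaller sets we use Lemma~\ref{lem:greedy}.
This justifies the nonincreasing prices in the following table, whose last
column is correct up to $O(k)$.
\[
\begin{array}{c|c|c}
\text{size}&\text{price}&\text{sum of prices}\\\hline
m>2r/3&\bigl(N+3(r-m)\bigr)/2&Nr/6+r^2/12\\
r/3<m\le2r/3&N+r-m&Nr/3+r^2/6\\
m\le r/3&N+r-m&Nr/3+5r^2/18
\end{array}
\]
Since $\frac56Nr+\frac{13}{36}r^2=\frac52kr-\frac{17}{36}r^2$, we obtain the
bound with the first term of the minimum.

For the second term, change the moves in the middle range only. From the
current set $S_m$ of size $m$, take the least wait $t_m$ with
$\varphi(S_m+t_m)\ge1$. It exists by~\eqref{eq:phi}. Move to a set
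$S_{m-1}\supseteq(S_m+t_m)T$ of size exactly $m-1$. If the waits $t_m$ are paid
separately, the middle prices become $N$, and the prices remain nonincreasing.
It thus suffices to prove
\begin{equation}\label{eq:waits}
\sum_mt_m\le6(\ln2)\,r(k-r)+O(r),
\end{equation}
where $m$ runs over the consecutive sizes visited in $(r/3,2r/3]$.

Put $\gamma=r-\mass(T)=\sum_i\varphi(i)\ge1$. Define $h:\Z_r\to\mathbb R$ and
a potential $\Psi$ by
\[
h(0)=0,\qquad h(i+1)-h(i)=\varphi(i)-\frac\gamma r,\qquad
\Psi(S)=\sum_{i\in S}h(i).
\]
The function $\varphi$ equals one at the zero rows, of which there are at
most two, and is nonpositive elsewhere. Its sum is positive, so
$\sum_i|\varphi(i)|\le3$. Hence $h=O(1)$ and $\Psi=O(r)$.

Waiting lowers the potential: for $0\le t<t_m$,
\[
\Psi(S_m+t+1)-\Psi(S_m+t)=\varphi(S_m+t)-\frac{\gamma m}r\le-\frac mr.
\]
Next consider the application of $T$. The isolated entries match all but
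at most six elements of $S_m+t_m$ with all but at most six elements of
$S_{m-1}$. For an isolated entry $(i,j)$, the difference
\[
h(j)-h(i)=\sum_{0\le s<\delta_i}\Bigl(\varphi(i+s)-\frac\gamma r\Bigr)
\]
is at most the number of these $s$ for which $i+s$ is a zero row. By
Lemma~\ref{lem:crossing}, these counts total at most $6(k-r)+O(1)$. Consequently
\[
t_m\le\frac rm\bigl(\Psi(S_m)-\Psi(S_{m-1})+6(k-r)+O(1)\bigr).
\]
The weights $r/m$ are monotone and at most three. Summation by parts therefore
bounds the contribution of $\Psi$ by $O(r)$. The weights sum to at most
$r\ln2+O(1)$, which proves~\eqref{eq:waits}.
\end{proof}

\subsection{The length bound}
\begin{proof}[Proof of~\eqref{eq:asymptotic}]
Put $\rho=r/k$. Since $6\ln2<25/6$, the coefficient of $k^2$ in
Proposition~\ref{prop:two} is at most
\[
\frac52\rho-\frac{17}{36}\rho^2+\frac\rho6\min\{\rho,\ 25(1-\rho)\}.
\]
For $\rho\le25/26$ this is $\frac52\rho-\frac{11}{36}\rho^2$, which is
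increasing. For $\rho\ge25/26$ it is $\frac{20}3\rho-\frac{167}{36}\rho^2$,
which is decreasing. Its maximum is therefore $51625/24336<2.122$.
The coefficients in Propositions~\ref{prop:one} and~\ref{prop:three} are $2$
and $2.12$. In every case,
\[
U(C)\le2.122\,k^2+O(k^{3/2}).
\]
The implied constant is absolute, so the right side is below $17k^2/8$ once
$k$ exceeds an absolute constant.
\end{proof}

\section{Matrix mortality}\label{sec:mortality}
We apply Section~\ref{sec:explicit} directly to each component. The saving
comes from the fact that a long $a$-cycle leaves few other vertices, so both
the deficient word and the padding are short.

\begin{proposition}\label{prop:automaton}
Suppose an unambiguous automaton with $n\ge1$ vertices has a killing word,
and its $a$-edges contain at most one cycle. Then it has a killing word of
length at most $2n(n+1)/3$.
\end{proposition}
\begin{proof}
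If there is no $a$-cycle, take $a^n$. Otherwise let $r$ be the length of the
cycle and $p=n-r$. Proposition~\ref{prop:deficient} allows $N=2p+1$. Put
$u=N-r$. Lemma~\ref{lem:word} and the prices~\eqref{eq:prices} give a killing
word of length at most
\[
p+rN+\frac{r(r-1)}2+R,\qquad
R=\sum_{j=0}^{r-1}\max\Bigl\{0,\ \frac{-u-1}2-j\Bigr\}.
\]
Since $rN+r^2/2=\frac23(n+\frac12)^2-u^2/6$ and $p-r/2=(u-1)/2$, this bound equals
\[
\frac23n(n+1)-\frac{(u-1)(u-2)}6+R.
\]
If $u\ge0$, then $R=0$, and $(u-1)(u-2)\ge0$ because $u$ is an integer.
If $u<0$, summing the arithmetic progression gives
$R\le u^2/8\le(u-1)(u-2)/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mortality}]
The reduction to components follows~\cite[Section 4]{cc}. Suppose two paths in
a component had the same label and endpoints. Closing both by one return path
would give a product with a diagonal entry at least two, and the joint spectral
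radius would exceed one. Each component is therefore an unambiguous automaton.
It is killed by the word of any zero product.

List the components in topological order, with sizes $n_1,\ldots,n_s$.
Proposition~\ref{prop:automaton} gives a word $w_i$ of length at most
$2n_i(n_i+1)/3$ that kills the $i$th component. By induction, a path labelled
$w_1\cdots w_i$ must end beyond the $i$th component. Thus $w_1\cdots w_s$ gives
a zero product, and its length is at most
$\frac23\sum_in_i(n_i+1)\le\frac23n(n+1)$.

Finally, suppose a component has a cycle hub. Two distinct $a$-cycles would
both contain the hub, and traversing them in the two possible orders would
contradict unambiguity. So every letter has at most one cycle in that component.
\end{proof}

\section{The remaining gap}\label{sec:gap}
We have not proved Restivo's bound $2k^2$ for all codes, nor determined the
optimal leading constant, which lies between $1$ and $17/8$.
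The proofs do give $U(C)<2k^2$ if some letter has no power in $C$, or if
$a^r\in C$ for some letter $a$ and some $r\le3k/4$; see~\eqref{eq:in-r}.
For large $k$ this extends to $r\le8k/9$, since the leading coefficients in
Propositions~\ref{prop:one}, \ref{prop:three} and~\ref{prop:two} are then
all below $1.99$. A counterexample with large $k$ must therefore contain, for
every letter, a power of that letter longer than $8k/9$.

A leading constant below $2$ would require a change in the construction.
For $\{a,b\}^k\setminus\{b^k\}$, the construction needs $k$ copies of $b^k$,
one for each alignment. These copies and their padding already occupy
$2k^2-O(k)$ letters.

\begin{thebibliography}{99}
\bibitem{cc}
Rahul Chandelkar and Samrath Singh Chadha,
\emph{Quadratic bounds for uncompletable words and matrix mortality}, 2026.
arXiv:2609.30817.
\bibitem{restivo}
Antonio Restivo, \emph{Some remarks on complete subsets of a free monoid},
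Quaderni de ``La Ricerca Scientifica'' \textbf{109}, CNR, Rome, 1981, 19--25.
\bibitem{fps}
Gabriele Fici, Elena V. Pribavkina, and Jacques Sakarovitch,
\emph{On the minimal uncompletable word problem}, 2010. arXiv:1002.1928.
\bibitem{gp}
Vladimir V. Gusev and Elena V. Pribavkina,
\emph{On non-complete sets and Restivo's conjecture}, DLT 2011,
Lecture Notes in Computer Science \textbf{6795}, 239--250.
\bibitem{ms}
Maksymilian Mika and Marek Szyku\l{}a,
\emph{The Frobenius and factor universality problems of the Kleene star of a
finite set of words}, Journal of the ACM \textbf{68} (2021), 18:1--18:22.
\bibitem{ns}
Jean N\'eraud and Carla Selmi,
\emph{On codes with a finite deciphering delay: constructing uncompletable
words}, Theoretical Computer Science \textbf{255} (2001), 151--162.
\bibitem{km}
Stefan Kiefer and Corto N. Mascle,
\emph{On nonnegative integer matrices and short killing words},
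SIAM Journal on Discrete Mathematics \textbf{35} (2021), 1252--1267.
\bibitem{pribavkina}
Elena V. Pribavkina, \emph{Slowly synchronizing automata with zero and
incomplete sets}, 2009. arXiv:0907.4576.
\bibitem{steinberg}
Benjamin Steinberg, \emph{The averaging trick and the \v{C}ern\'y conjecture},
International Journal of Foundations of Computer Science \textbf{22} (2011),
1697--1706.
\bibitem{dubuc}
L. Dubuc, \emph{Sur les automates circulaires et la conjecture de
\v{C}ern\'y}, RAIRO Informatique Th\'eorique et Applications \textbf{32}
(1998), 21--34.
\bibitem{zhu}
Yinfeng Zhu, \emph{The \v{C}ern\'y conjecture for one-cluster automata via
annular spectral descent}, 2026. arXiv:2607.19675.
\bibitem{chadha}
Samrath Singh Chadha, \emph{Quadratic reset bounds for finite maximal prefix
codes}, 2026. arXiv:2611.05675.
\bibitem{liggett}
Thomas M. Liggett, \emph{Tagged particle distributions or how to choose a head
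at random}, In and Out of Equilibrium, Progress in Probability \textbf{51},
Birkh\"auser, 2002, 133--162.
\bibitem{hp}
Alexander E. Holroyd and Yuval Peres, \emph{Extra heads and invariant
allocations}, Annals of Probability \textbf{33} (2005), 31--52.
\end{thebibliography}
\end{document}
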